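\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmI}{Theorem}
\renewcommand{\thethmI}{\Roman{thmI}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\FEt}{F\acute{E}t}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\et}{\textup{\'et}}
\newcommand{\fm}{\mathfrak{m}}
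\newcommand{\sP}{\mathcal{P}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\sZ}{\mathcal{Z}}

\begin{document}
\title{A Short Proof of Drinfeld's Lemma for Algebraic Stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Drinfeld's lemma computes the fundamental group of a product over a finite
field, taken modulo the partial Frobenius maps. L.~Zhang proved it for
connected algebraic stacks of which at most one fails to be quasi-compact and
quasi-separated. We give a short proof of this theorem which assumes neither
the case of schemes nor the case where one factor is a geometric point. The
main point is that a partial Frobenius acts locally finitely on a finite
\'etale algebra, so that its fixed idempotents can be lifted by solving an
explicit \'etale system of equations.
\end{abstract}

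\maketitle

\section{Introduction}

To describe the local systems on a product in terms of its factors, one needs
a K\"unneth formula for the fundamental group. Over a finite field $\F_q$ of
characteristic $p$ the naive formula fails in two ways. The Galois group of
$\F_q$ is counted once in $\pi_1^\et(X_1\times X_2)$ but twice in
$\pi_1^\et(X_1)\times\pi_1^\et(X_2)$, and there are covers, such as the cover
$z^p-z=xy$ of the affine plane, which do not come from the factors. Drinfeld
found that both defects disappear if covers are required to carry an action
of the \emph{partial Frobenius maps}, which act by Frobenius on one factor and
trivially on the others. For schemes, in increasing generality, see
\cite[Theorem 2.1]{Dri80}, \cite[IV.2, Theorem 4]{Laf97},
\cite[Theorem 8.1.4]{Lau04}, \cite[Theorem 4.2.12]{Ked19},
\cite[Theorem 16.2.4]{SW20} and \cite{Mul22}.

The version for stacks is due to Zhang \cite{Zha24}. In it, $\FEt(\sX/\Phi)$
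denotes the category of finite \'etale covers of $\sX$ with commuting actions
of the partial Frobenius maps whose composite is the Frobenius
(Definition~\ref{def:phi}), and \emph{qcqs} stands for quasi-compact and
quasi-separated.

\begin{thmI}[cf.~\S\ref{sec:galois} and \S\ref{sec:drinfeld}]\label{main}
Let $\sX=\sX_1\times_{\F_q}\dots\times_{\F_q}\sX_n$ be a product of $n\geq1$
connected algebraic stacks over $\F_q$.
\begin{enumerate}[label={\rm(\arabic*)}]
\item $\FEt(\sX/\Phi)$ is a Galois category. We write $\pi_1^\et(\sX/\Phi)$
for its fundamental group.
\item If at most one of the $\sX_i$ is not qcqs, then the natural homomorphism
\[
\rho\colon\pi_1^\et(\sX/\Phi)\longrightarrow
\pi_1^\et(\sX_1)\times\dots\times\pi_1^\et(\sX_n)
\]
is an isomorphism.
\end{enumerate}
\end{thmI}

The purpose of this note is to give a simpler proof. Zhang's argument, which
follows the pattern of the proofs for general schemes in
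\cite{Ked19,SW20,Mul22}, has three stages. The first is the case of
$\sX\times\Spec k$ with $k$ algebraically closed. It rests on Drinfeld--Lau
descent for coherent sheaves on a projective compactification, and hence on
Lang's theorem (see \cite[Lemma 4.2.6]{Ked19} and \cite{DTZ20}). The second
passes from $k$ to a strictly henselian ring, by descending along a chain of
coverings until the base is normal with algebraically closed function field.
The third constructs a Stein factorization and deduces a homotopy exact
sequence.

We use none of these stages. Consider a cover of $X\times S$ with an action
$\sigma$ of the Frobenius of $S$, where $X$ and $S$ are affine of finite type.
At a \emph{closed} point $s\in S$ the residue field is finite, so ordinary
Galois descent shows that the fiber at $s$ comes from $X$, after a finite
extension of this field. It remains to spread this isomorphism to an \'etale
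neighborhood of $s$, that is, to lift a $\sigma$-fixed idempotent. Noether's
finiteness theorem shows that $\sigma$ is locally finite
(Lemma~\ref{lem:finite}), and then the lift can be written down
(Lemma~\ref{lem:lift}). These two lemmas are the heart of the proof, and they
need no normality hypothesis. The passage to stacks and to fundamental groups
is formal, given a description of the stable open and closed subsets of a
product (Lemma~\ref{lem:clopen}).

Several ingredients have precedents. Lemma~\ref{lem:finite} is an affine form,
over a base ring, of the classical step of normalizing a compactification and
taking sections of an ample line bundle. Over a field, the role of
finite-dimensional Frobenius-stable subspaces is explicit in
\cite[\S8]{Laf18}. The equations in Lemma~\ref{lem:lift} are of the kind used
by Lang and by Katz \cite[Proposition 4.1.1]{Kat73}. The computation of
invariants in Lemma~\ref{lem:clopen} extends one in \cite[\S3]{DTZ20}.
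Theorem~\ref{thm:constant} is essentially the combined outcome of the first
two stages above \cite[\S\S7--8]{Zha24}. The proof of part (1) is the usual
check of the axioms, as in \cite{Noo04,Zha24}, and the final group-theoretic
step is standard (compare \cite[Lemma 3.1]{Che26}). Our contribution is the
direct route from the closed points to Theorem~\ref{thm:constant}.

\bigskip
\noindent\textbf{Notation and conventions}
\begin{enumerate}[label=(\arabic*)]
\item A \emph{stack} is an algebraic stack over $\F_q$, and $|\sX|$ is its
topological space. Unadorned products and tensor products are over $\F_q$.
Connected spaces are nonempty, and \emph{clopen} means open and closed. The
$q$-Frobenius $\phi_{\sX}$ is the identity on $|\sX|$ and commutes with all
morphisms, up to canonical $2$-isomorphisms which we suppress.

\item A \emph{cover} is a representable finite \'etale morphism, not
necessarily surjective. Covers of $\sX$ form an ordinary category $\FEt(\sX)$
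and satisfy fppf descent. Smooth locally on $\sX$, a finite diagram of covers
is a constant diagram of finite sets. In particular, the locus in $\sX$ over
which a morphism of covers is an isomorphism is clopen. The relative Frobenius
$\sY\to\phi_{\sX}^*\sY$ of a cover is an isomorphism, functorial in $\sY$ and
compatible with base change.

\item For a filtered colimit of rings, $\FEt(\Spec\varinjlim R_j)$ is the
colimit of the categories $\FEt(\Spec R_j)$
\cite[8.8.2, 8.10.5, 17.7.8]{EGAIV}. Dividing by a nilpotent ideal does not
change the categories of \'etale schemes and of covers \cite[18.1.2]{EGAIV}.

\item We use two theorems of commutative algebra.

\emph{Noether's finiteness theorem:} if $C\to D$ is a homomorphism of finitely
generated algebras over a field and $D$ is reduced, then the integral closure
of $C$ in $D$ is a finite $C$-module \cite[Tags 0335 and 03GH]{Stacks}.

\emph{Krull's intersection theorem:} if $I$ is an ideal of a Noetherian ring,
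then $\bigcap_kI^k$ is annihilated by an element of $1+I$
\cite[Corollary 5.4]{Eis95}.
\end{enumerate}

\section{Connectedness under partial Frobenius maps}

Let $\sX=\sX_1\times\dots\times\sX_n$ be a product of arbitrary stacks. Let
$\phi_i\colon\sX\to\sX$ be the product of $\phi_{\sX_i}$ with the identity
maps of the other factors. The $\phi_i$ commute and their composite is
$\phi_{\sX}$. We call $W\subseteq|\sX|$ \emph{stable} if $\phi_i^{-1}(W)=W$ for
all $i$. The natural map
\[
\tau\colon|\sX|\longrightarrow|\sX_1|\times\dots\times|\sX_n|
\]
is surjective, because a tensor product of fields over $\F_q$ is nonzero. We
give its target the product topology.

\begin{lem}\label{lem:clopen}
Every stable clopen subset $W\subseteq|\sX|$ is the preimage under $\tau$ of a
clopen subset.
\end{lem}

\begin{proof}
Given points $x_i\in|\sX_i|$, choose smooth maps $U_i=\Spec A_i\to\sX_i$ and
points $u_i\in U_i$ above $x_i$. The preimage of $W$ in $\prod U_i$ corresponds
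to an idempotent $e\in A_1\otimes\dots\otimes A_n$ fixed by every partial
Frobenius. Put $A_i^\phi=\{a\in A_i: a^q=a\}$. By flatness over $\F_q$, the
fixed ring of the $i$-th partial Frobenius is obtained by replacing the factor
$A_i$ with $A_i^\phi$. Intersecting these rings gives
\[
e\in A_1^\phi\otimes\dots\otimes A_n^\phi .
\]
Since $T^q-T=\prod_{c\in\F_q}(T-c)$, an element of $A_i^\phi$ is, Zariski
locally on $U_i$, a constant in $\F_q$. As $e$ is a finite sum of pure tensors,
we can shrink each $U_i$ around $u_i$ so that $e$ is a constant, necessarily
$0$ or $1$.

Let $\sV_i\subseteq\sX_i$ be the open image of $U_i$. Then $\prod U_i$ surjects
onto $\prod\sV_i$, whose underlying set is $\tau^{-1}(\prod|\sV_i|)$. So this
set is contained in $W$ or disjoint from $W$. Since $(x_1,\dots,x_n)$ was
arbitrary, the images of $W$ and of its complement are disjoint open sets, and
they cover $\prod|\sX_i|$.
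\end{proof}

A product of connected spaces is connected, so we obtain:

\begin{cor}\label{cor:connected}
If all the $\sX_i$ are connected, the only stable clopen subsets of $|\sX|$ are
$\emptyset$ and $|\sX|$. \qed
\end{cor}

\begin{cor}\label{cor:tube}
Let $\sZ$ and $\sS$ be stacks with $\sZ$ quasi-compact, and let
$W\subseteq\sZ\times\sS$ be a clopen substack equal to its preimage under
$\id\times\phi_{\sS}$. Then every $s\in|\sS|$ has an open neighborhood $\sV$
such that $W\cap(\sZ\times\sV)=\sZ_0\times\sV$ for a clopen substack
$\sZ_0\subseteq\sZ$.
\end{cor}

\begin{proof}
The two partial Frobenius maps are mutually inverse on $|\sZ\times\sS|$, so $W$
is stable. By Lemma~\ref{lem:clopen} it comes from a clopen subset
$W_0\subseteq|\sZ|\times|\sS|$. Let $\sZ_0$ be the slice of $W_0$ at $s$. The
characteristic functions of $W_0$ and $|\sZ_0|\times|\sS|$ agree on an open set
containing $|\sZ|\times\{s\}$. By quasi-compactness, this open set contains
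$|\sZ|\times|\sV|$ for some open neighborhood $\sV$ of $s$.
\end{proof}

\section{The Galois category}\label{sec:galois}

\begin{defn}\label{def:phi}
A \emph{$\Phi$-cover} of $\sX=\sX_1\times\dots\times\sX_n$ is a cover $\sY$
together with isomorphisms $\alpha_i\colon\sY\to\phi_i^*\sY$ over $\sX$, for
$1\le i\le n$, such that
\[
\phi_i^*(\alpha_j)\circ\alpha_i=\phi_j^*(\alpha_i)\circ\alpha_j
\quad\text{for all }i,j,
\]
and such that the composite $\sY\to\phi_{\sX}^*\sY$ of all the $\alpha_i$ is the
relative Frobenius. With the morphisms of covers that commute with the
$\alpha_i$, these objects form the category $\FEt(\sX/\Phi)$.
\end{defn}

The last condition determines $\alpha_n$ from the other $\alpha_i$, so one may
also omit both $\alpha_n$ and this condition, as is done in \cite[\S6]{Zha24}.
For $n=1$ we recover $\FEt(\sX_1)$. If $\sY_i$ is a cover of $\sX_i$ for each
$i$, then $\sY_1\times\dots\times\sY_n$, with its own partial Frobenius maps, is
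a $\Phi$-cover. We call it a \emph{product cover}.

\begin{proof}[Proof of Theorem \ref{main} (1)]
Let $F$ be the fiber functor at a geometric point $\bar x$ of $\sX$. It takes
values in finite sets. By \cite[Tag 0BMY]{Stacks} we must show that finite
limits and colimits exist, that $F$ is exact and reflects isomorphisms, and
that every object is a finite coproduct of connected objects.

Finite limits and colimits in $\FEt(\sX)$ can be formed locally, in finite sets,
and then glued. They therefore commute with all pullbacks, in particular with
the $\phi_i^*$ and with $\bar x^*$. Hence they exist in $\FEt(\sX/\Phi)$ and $F$
is exact.

The locus over which a $\Phi$-cover has a given degree is stable and clopen. So
is the locus over which a morphism of $\Phi$-covers is an isomorphism. By
Corollary~\ref{cor:connected}, every $\Phi$-cover has constant degree and $F$
reflects isomorphisms.

Finally, a monomorphism of $\Phi$-covers has invertible diagonal, so it is the
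inclusion of a clopen substack preserved by the $\alpha_i$. The complement is
again a $\Phi$-cover. Induction on the degree now decomposes every object into
finitely many connected ones.
\end{proof}

We take the images of $\bar x$ as base points of the $\sX_i$. The pullback
functors $\FEt(\sX_i)\to\FEt(\sX/\Phi)$ define the homomorphism $\rho$ of
Theorem~\ref{main}. By construction, $\pi_1^\et(\sX/\Phi)$ acts through $\rho$
on the fiber of a product cover.

\section{Lifting fixed idempotents}

\textbf{Setting.} In this section $A$ and $R$ are reduced finitely generated
$\F_q$-algebras and $B$ is a finite \'etale $A\otimes R$-algebra. We are given a
ring endomorphism $\sigma$ of $B$ lying over the endomorphism
$a\otimes r\mapsto a\otimes r^q$ of $A\otimes R$. For an $R$-algebra $R'$ we
extend $\sigma$ to $B\otimes_RR'$ by $\sigma(b\otimes r)=\sigma(b)\otimes r^q$.

\begin{lem}\label{lem:finite}
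Every finite subset of $B$ lies in a finitely generated $R$-submodule $M$ with
$\sigma(M)\subseteq M$.
\end{lem}

\begin{proof}
Choose a finite-dimensional $\F_q$-subspace $V\subseteq A$, containing $1$, such
that each of the given elements is a root of a monic polynomial with
coefficients in $V\otimes R$. Let $C\subseteq(A\otimes R)[t]$ be the
$R$-subalgebra generated by $Vt$, and let $C'$ be the integral closure of $C$ in
$B[t]$. We claim that the $R$-module
\[
M=\{b\in B: bt\in C'\}
\]
has the required properties.

If $b^d+\sum_{j=1}^d a_jb^{d-j}=0$ with $a_j\in V\otimes R$, then
$(bt)^d+\sum_j(a_jt^j)(bt)^{d-j}=0$, and $a_jt^j\in C$ because $1\in V$. So $M$
contains the given elements. Let $\sigma$ act on polynomials in $t$ through
their coefficients. It maps $C$ into $C$, hence $C'$ into $C'$, hence $M$ into
$M$.

Since $\F_q$ is perfect, $A\otimes R$ is reduced, and therefore so are $B$ and
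$B[t]$. By Noether's theorem, $C'$ is generated as a $C$-module by finitely many
polynomials $g_l=g_{l,0}+g_{l,1}t+\cdots$. Modulo $t^2$, every element of $C$
lies in $R+(V\otimes R)t$. Comparing coefficients of $t$, we get
\[
M\subseteq\sum_l\bigl(R\,g_{l,1}+(V\otimes R)\,g_{l,0}\bigr).
\]
As $R$ is Noetherian, $M$ is finitely generated.
\end{proof}

\begin{lem}\label{lem:lift}
Let $\fm\subset R$ be a maximal ideal and let $\bar e\in B/\fm B$ be an
idempotent fixed by $\sigma$. There are an \'etale $R$-algebra $R'$, a maximal
ideal $\fm'\subset R'$ over $\fm$ with $R'/\fm'=R/\fm$, and a $\sigma$-fixed
idempotent $e\in B'=B\otimes_RR'$ whose image in $B'/\fm'B'=B/\fm B$ is
$\bar e$.
\end{lem}

\begin{proof}
\textbf{Step 1, a fixed lift.} Let $b\in B$ be any lift of $\bar e$. Then
$\sigma(b)-b\in\fm B$. By Lemma~\ref{lem:finite}, $\sigma(b)-b\in\fm M$ for some
$M=Ry_1+\dots+Ry_N$ with $\sigma(M)\subseteq M$. Write
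\[
\sigma(b)-b=\sum_ia_iy_i,\qquad\sigma(y_j)=\sum_ic_{ij}y_i,
\qquad a_i\in\fm,\quad c_{ij}\in R,
\]
and put
\[
R'=R[v_1,\dots,v_N]\Big/\Bigl(v_i-a_i-\sum_jc_{ij}v_j^q\Bigr)_{1\le i\le N},
\qquad\fm'=(\fm,v_1,\dots,v_N).
\]
The Jacobian matrix of these equations is the identity, so $R'$ is \'etale over
$R$. Since $a_i\in\fm$, we have $R'/\fm'=R/\fm$. The element
$e=b+\sum_iv_iy_i$ of $B'$ lifts $\bar e$, and
\[
\sigma(e)-e=\sum_i\Bigl(a_i+\sum_jc_{ij}v_j^q-v_i\Bigr)y_i=0 .
\]

\textbf{Step 2, the lift is idempotent near $\fm'$.} The element $f=e^2-e$ lies
in $\fm'B'$ and is fixed by $\sigma$. Hence $f=\sigma^k(f)\in(\fm')^{q^k}B'$ for
all $k$. Now $B'$ is projective over $A\otimes R'$, which is free over $R'$, so
$B'$ is a submodule of a free $R'$-module. The coordinates of $f$ in this free
module lie in $\bigcap_k(\fm')^k$. By Krull's theorem $uf=0$ for some
$u\in1+\fm'$, and we replace $R'$ with $R'[1/u]$.
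\end{proof}

\section{Local constancy of covers}

Let $\sX$ and $\sS$ be stacks, and let $\sigma=\id\times\phi_{\sS}$ act on
$\sX\times\sS$. A \emph{$\sigma$-cover} is a cover $\sY$ of $\sX\times\sS$ with an
isomorphism $\sY\cong\sigma^*\sY$. Such objects can be pulled back along
morphisms to either factor. For a cover $\sZ$ of $\sX$, the map
$\id\times\phi_{\sS}$ makes $\sZ\times\sS$ a $\sigma$-cover. We call a
$\sigma$-cover \emph{constant} if it is isomorphic to one of this form.

If $\sS$ is nonempty, then $\sX\times\sS\to\sX$ is surjective, so the functor
$\sZ\mapsto\sZ\times\sS$ is faithful and reflects isomorphisms. We use this
freely. The phrase \emph{locally on $\sS$} means: after replacing $\sS$ by each
member of a smooth covering by nonempty affine schemes.

\begin{lem}\label{lem:rigid}
Let $\sZ$ and $\sZ'$ be covers of a quasi-compact stack $\sX$. Zariski locally
on $\sS$, every morphism of $\sigma$-covers $\sZ\times\sS\to\sZ'\times\sS$ has the
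form $g\times\id$ with $g\colon\sZ\to\sZ'$ a morphism of covers.
\end{lem}

\begin{proof}
The graph of the morphism is a stable clopen substack of
$(\sZ\times_{\sX}\sZ')\times\sS$. By Corollary~\ref{cor:tube} we may assume that
it is $\sZ_0\times\sS$, with $\sZ_0$ clopen in $\sZ\times_{\sX}\sZ'$ and $\sS$
nonempty. The projection $\sZ_0\to\sZ$ becomes an isomorphism after taking the
product with $\sS$. So it is an isomorphism, and $\sZ_0$ is the graph of a
morphism $g$.
\end{proof}

\begin{prop}\label{prop:affine}
If $X=\Spec A$ and $S=\Spec R$ are affine, every $\sigma$-cover $Y$ of
$X\times S$ is constant \'etale locally on $S$.
\end{prop}

\begin{proof}
The cover $Y$ and the isomorphism $Y\cong\sigma^*Y$ are defined over
$A_0\otimes R_0$ for finitely generated subalgebras $A_0\subseteq A$ and
$R_0\subseteq R$. So we may assume that $A$ and $R$ are finitely generated.
Their nilradicals are then nilpotent, so we may also assume that they are
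reduced. An open subset of $S$ containing all closed points is $S$ itself. It
therefore suffices to make $Y$ constant on an \'etale neighborhood of a given
closed point $s=\Spec\kappa$. Note that $\kappa$ is a finite field.

\textbf{Step 1, the fiber at $s$.} Since the Frobenius of $\kappa$ is bijective,
$\sigma$ acts on the fiber $Y_s$ by an automorphism. Its $[\kappa:\F_q]$-th
power is an automorphism of $Y_s$ as a cover of $X\times s$. Such automorphisms
form a finite group, because $X\times s$ has finitely many connected
components. Hence $\sigma^N=\id$ on $Y_s$ for some positive multiple $N$ of
$[\kappa:\F_q]$.

Replace $S$ by $S\times\Spec\F_{q^N}$ and $s$ by a point above it. Then
$\kappa=\F_{q^N}$, and we still have $\sigma^N=\id$ on $Y_s$. So $\sigma$ defines
an action of $\Gal(\kappa/\F_q)=\Z/N\Z$ on $Y_s$ lifting the action on
$X\times s$. Galois descent yields a cover $Z$ of $X$ and an isomorphism of
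$\sigma$-covers $Z\times s\cong Y_s$.

\textbf{Step 2, spreading out.} Consider the $\sigma$-cover
$\Spec B=(Z\times S)\times_{X\times S}Y$. The graph of the isomorphism of Step~1
corresponds to a $\sigma$-fixed idempotent in the fiber of $B$ at $s$. By
Lemma~\ref{lem:lift}, after replacing $(S,s)$ by an \'etale neighborhood, this
graph is the fiber of a $\sigma$-stable clopen subscheme $W\subseteq\Spec B$. The
projections
\[
Z\times S\longleftarrow W\longrightarrow Y
\]
are morphisms of $\sigma$-covers. The locus in $X\times S$ over which they are
not both isomorphisms is stable and clopen, and it does not meet $X\times s$. By
Corollary~\ref{cor:tube} it becomes empty when $S$ is shrunk around $s$. Then
$Y\cong Z\times S$.
\end{proof}

\begin{thm}\label{thm:constant}
If $\sX$ is a qcqs stack and $\sS$ is any stack, every $\sigma$-cover $\sY$ of
$\sX\times\sS$ is constant locally on $\sS$.
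\end{thm}

\begin{proof}
Choose a smooth surjection $U\to\sX$ with $U$ affine. The algebraic space
$U'=U\times_{\sX}U$ is quasi-compact. Let $p_1,p_2\colon U'\to U$ be the
projections. By Proposition~\ref{prop:affine} we may assume that $\sS=S$ is a
nonempty affine scheme and that $\sY|_{U\times S}=Z\times S$ for a cover $Z$ of
$U$. The descent datum of $\sY$ is an isomorphism
$p_1^*Z\times S\to p_2^*Z\times S$ of $\sigma$-covers of $U'\times S$. By
Lemma~\ref{lem:rigid} we may assume that it is $\theta\times\id$. Then $\theta$
is an isomorphism and satisfies the cocycle condition, because $\theta\times\id$
does. So $(Z,\theta)$ descends to a cover $\sZ$ of $\sX$, and the identification
over $U\times S$ descends to an isomorphism $\sY\cong\sZ\times S$. It commutes
with $\sigma$, as it does so over $U\times S$.
\end{proof}

\section{Drinfeld's lemma}\label{sec:drinfeld}

\textbf{Setting.} Let $n\geq2$. Let $\sX_1,\dots,\sX_{n-1}$ be connected qcqs
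stacks, so that $\sP=\sX_1\times\dots\times\sX_{n-1}$ is qcqs, and let $\sS$ be
any connected stack. We regard $\sP\times\sS$ as a product of $n$ factors. If
$\sY$ is a $\Phi$-cover of it and $T\to\sS$ is a morphism, $\sY_T$ denotes the
induced $\Phi$-cover of $\sP\times T$. A $\Phi$-cover $\sZ$ of $\sP$ also gives a
$\Phi$-cover $\sZ\times T$ of $\sP\times T$, on which the last partial Frobenius
acts by $\id\times\phi_T$.

\begin{lem}\label{lem:split}
For every $\Phi$-cover $\sY$ of $\sP\times\sS$ there are a $\Phi$-cover $\sZ$ of
$\sP$, a surjective cover $\sS'\to\sS$, and an isomorphism of $\Phi$-covers
$\sY_{\sS'}\cong\sZ\times\sS'$.
\end{lem}

\begin{proof}
\textbf{Step 1, the local statement.} By Theorem~\ref{thm:constant}, locally on
$\sS$ the $\sigma$-cover $(\sY,\alpha_n)$ is $\sZ\times\sS$ for a cover $\sZ$ of
$\sP$. For $i<n$ the map $\alpha_i\colon\sZ\times\sS\to\phi_i^*\sZ\times\sS$
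commutes with $\alpha_n$, so it is a morphism of constant $\sigma$-covers. By
Lemma~\ref{lem:rigid}, after localizing further, $\alpha_i=\beta_i\times\id$.
The $\beta_i$ are commuting isomorphisms whose composite is the relative
Frobenius of $\sZ$, since all of this can be checked after taking the product
with $\sS$. We thus obtain a smooth covering $\{U_j\to\sS\}$ by nonempty affine
schemes and $\Phi$-covers $\sZ_j$ of $\sP$ with $\sY_{U_j}\cong\sZ_j\times U_j$.

\textbf{Step 2, gluing.} For $\Phi$-covers $\sZ,\sZ'$ of $\sP$ and any scheme
$T$, Lemma~\ref{lem:rigid} and faithfulness give
\begin{equation}\label{eq:isom}
\Isom_\Phi(\sZ\times T,\sZ'\times T)
=\{\text{locally constant maps }T\to\Isom_\Phi(\sZ,\sZ')\}.
\end{equation}
If the images of $U_j$ and $U_k$ in $\sS$ meet, we apply \eqref{eq:isom} to a
field-valued point $T$ of $U_j\times_{\sS}U_k$ and find $\sZ_j\cong\sZ_k$. The
images are open and $\sS$ is connected, so all the $\sZ_j$ are isomorphic to a
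single $\sZ$. The group $\Gamma=\Aut_\Phi(\sZ)$ is finite, because
$\FEt(\sP/\Phi)$ is a Galois category.

By descent, $T\mapsto\Isom_\Phi(\sZ\times T,\sY_T)$ is an fppf sheaf on schemes
over $\sS$, and $\Gamma$ acts on it. By \eqref{eq:isom}, its restriction to each
$U_j$ is a trivial $\Gamma$-torsor. It is therefore represented by a
$\Gamma$-torsor $\sS'\to\sS$, which is a surjective cover. The tautological
section over $\sS'$ is the required isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (2)]
Put $G=\pi_1^\et(\sX/\Phi)$ and $G_i=\pi_1^\et(\sX_i)$. As these groups are
profinite and $\rho$ is continuous, it suffices to show that $\rho$ is
bijective.

\textbf{Step 1, surjectivity.} Let $N_i\subseteq G_i$ be open normal subgroups,
with corresponding connected covers $\sY_i\to\sX_i$. By
Corollary~\ref{cor:connected}, applied to the $\sY_i$, the product cover
$\prod\sY_i$ is a connected object of $\FEt(\sX/\Phi)$. So $G$ acts transitively
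on its fiber $\prod G_i/N_i$. Hence the image of $\rho$ is dense. It is also
compact, so $\rho$ is surjective.

\textbf{Step 2, injectivity.} We show by induction on $n$ that every
$\Phi$-cover $\sY$ receives a surjective morphism from a product cover. For
$n=1$, $\sY$ is itself a product cover. For $n\geq2$, number the factors so that
$\sX_1,\dots,\sX_{n-1}$ are qcqs, and apply Lemma~\ref{lem:split} with
$\sS=\sX_n$. By induction there is a surjection
$\sY_1\times\dots\times\sY_{n-1}\to\sZ$ from a product cover of $\sP$. The
composite
\[
\sY_1\times\dots\times\sY_{n-1}\times\sS'\longrightarrow
\sZ\times\sS'\cong\sY_{\sS'}\longrightarrow\sY
\]
is then a surjection in $\FEt(\sX/\Phi)$, as required.

The kernel of $\rho$ acts trivially on the fiber of every product cover, hence
on the fiber of every $\Phi$-cover. So it is trivial.
\end{proof}

\begin{rmk}
Part (2) can fail when two factors are not qcqs. View the profinite set
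$P=\F_2^{\N}$ as an affine $\F_q$-scheme, and let $\Lambda=\bigoplus_{\N}\F_2$ act
on it by translation. The orbits are dense, so $X=[P/\Lambda]$ is connected. Let
$\Lambda\times\Lambda$ act on $P\times P\times\F_2$ by
\[
(\gamma,\delta)\cdot(x,y,\epsilon)=\Bigl(x+\gamma,\ y+\delta,\
\epsilon+\sum_i(\gamma_iy_i+x_i\delta_i+\gamma_i\delta_i)\Bigr).
\]
The quotient is a double cover $E$ of $X\times X$. The Frobenius maps of $X$ and
$E$ are the identity, so $E$ is a $\Phi$-cover with $\alpha_1=\alpha_2=\id$. If
$\rho$ were an isomorphism, $E$ would be a sum of two $\Z/2\Z$-torsors pulled
back from the factors. Its restrictions to $X\times\bar y$, for
$\bar y\in P(\overline{\F}_q)$, would then all be isomorphic. The restriction at
$y=0$ is trivial. A section of the restriction at $y=(1,1,\dots)$ would be a
locally constant map $f\colon P\to\F_2$ with
$f(x+\gamma)=f(x)+\sum_i\gamma_i$. There is no such map, because a locally
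constant function on $P$ depends on only finitely many coordinates.
\end{rmk}

\end{document}
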